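\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{T.bipartite}}
\newtheorem*{thmB}{Theorem \ref{T.gapfree}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\arah}{\operatorname{ara}_h}

\title{Binomial edge ideals as set-theoretic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected bipartite graphs $G$ whose binomial edge ideal $J_G$ is a set-theoretic complete intersection. This happens exactly when $J_G$ is Cohen-Macaulay, so that the necessary condition given by Hartshorne's connectedness theorem is also sufficient for these ideals. The same method computes the arithmetical rank of every Cohen-Macaulay binomial edge ideal of a connected gap-free graph: it is $\max\{n-1,2\omega-3\}$, where $n$ is the number of vertices and $\omega$ is the clique number. In both cases the equations can be chosen homogeneous and with integer coefficients.
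\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices and let $K$ be a field. The \emph{binomial edge ideal} of $G$, first studied in \cite{HHHKR10} and \cite{O11}, is the radical ideal
\[
J_G=(x_uy_v-x_vy_u : uv\in E(G))\subset R=K[x_v,y_v : v\in V(G)].
\]
Its zero set consists of the ways of placing a plane vector at each vertex so that adjacent vectors are linearly dependent. We ask how many equations are needed to define this set.

The \emph{arithmetical rank} $\ara(I)$ of an ideal $I$ is the least number of elements generating an ideal with the same radical as $I$. If $\ara(I)=\hgt(I)$, then $I$ is a \emph{set-theoretic complete intersection}. For the complete graph, Bruns and Schw\"anzl \cite{BS90} proved that $\ara(J_{K_n})=2n-3$. For other graphs, the computation of $\ara(J_G)$ was taken up by Katsabekis \cite{K17,K22}, and it is stated as an open problem in \cite{K22}. As observed there, results of Lyubeznik \cite{L84} and of Conca and Varbaro \cite{CV20} give
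\begin{equation}\label{Eq.chain}
\hgt(J_G)\le \pd(R/J_G)\le \cd(J_G)\le \ara(J_G),
\end{equation}
where $\cd$ denotes cohomological dimension. Hence a binomial edge ideal which is a set-theoretic complete intersection is Cohen-Macaulay. The Cohen-Macaulay ones have recently been characterized by Bolognini, Macchia and Strazzanti \cite{BMS26}, but the triangle shows that not all of them are set-theoretic complete intersections.

The positive examples in \cite{K22} are paths and certain graphs obtained by attaching paths to $K_3$ or $K_4$. To our knowledge, paths were the only connected bipartite examples known. Already for a $4$-cycle with leaves at two adjacent vertices, what is proved in \cite{K22} is the weaker equality $\cd(J_G)=\hgt(J_G)$. The picture is clearer for monomial edge ideals: those of Cohen-Macaulay bipartite graphs, classified in \cite{HH05}, are all set-theoretic complete intersections, by a theorem of Barile and Macchia \cite{BM16}; see also \cite{Ku09}.

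In this paper we decide which binomial edge ideals are set-theoretic complete intersections for two classes of graphs. The following notions enter the statements and the proofs.

\smallskip
\textbf{Dual graph:} The vertices of $\mathcal D(I)$ are the minimal primes of $I$. Two of them are adjacent if both have height $\hgt(I)$ and their sum has height $\hgt(I)+1$. By Hartshorne's theorem \cite{H62}, a homogeneous ideal which is a set-theoretic complete intersection has a connected dual graph.

\smallskip
\textbf{Half graphs and gluing:} The graph $F_m$ has vertices $c_1,\dots,c_m,b_1,\dots,b_m$ and edges $c_ib_j$ for $i+j\le m+1$. Its leaves are $c_m$ and $b_m$, and an automorphism exchanges them. Given two graphs, each with a chosen leaf, $G_1\ast G_2$ is obtained by identifying the two leaves, and $G_1\circ G_2$ by deleting them and identifying their neighbours. These operations come from \cite{BMS18}.

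\smallskip
\textbf{Gap-free graphs:} A graph is \emph{gap-free} if no four of its vertices induce a pair of disjoint edges. Complete graphs, split graphs and complements of chordal graphs are gap-free. We write $\omega(G)$ for the largest size of a clique of $G$.

\smallskip
Our main results are the following.

\begin{thmA}
For a connected bipartite graph $G$ with at least two vertices, the following are equivalent:
\begin{itemize}
\item[\rm a)] $J_G$ is a set-theoretic complete intersection;
\item[\rm b)] $\cd(J_G)=\hgt(J_G)$;
\item[\rm c)] $J_G$ is Cohen-Macaulay;
\item[\rm d)] $\mathcal D(J_G)$ is connected;
\item[\rm e)] $J_G$ is generated up to radical by $\hgt(J_G)$ homogeneous polynomials with integer coefficients.
\end{itemize}
\end{thmA}

\begin{thmB}
Let $G$ be a connected gap-free graph with $n\ge2$ vertices. If $J_G$ is Cohen-Macaulay, then
\[
\ara(J_G)=\max\{n-1,\,2\omega(G)-3\},
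\]
and this value is attained by homogeneous polynomials with integer coefficients. Consequently, $J_G$ is a set-theoretic complete intersection if and only if it is Cohen-Macaulay and $2\omega(G)\le n+2$.
\end{thmB}

The equivalence of c) and d) is \cite[Theorem 6.1]{BMS18}, and the new content of the first theorem is that these conditions imply e). The second theorem extends the formula of Bruns and Schw\"anzl, which it uses for the lower bound. Neither result depends on the field. For arbitrary graphs the problem remains open; see Remark \ref{R.open}.

The equations found in \cite{K22} are sums of edge binomials, in the tradition of Schmitt and Vogel \cite{SV79}. Such equations cannot prove Theorem \ref{T.bipartite}, as Example \ref{E.quadrics} shows. We use them only to define a part of the zero set of $J_G$. We then restore the missing parts one at a time, without increasing the number of equations.

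Section \ref{S.adding} contains the tool for a single such step, Lemma \ref{L.adding}, which develops a determinantal argument of Barile and Terai \cite{BT10}. In Section \ref{S.cells} we locate the missing parts in Schubert cells and reduce the upper bound to a condition on each cell, Proposition \ref{P.criterion}. We verify this condition for the operation $\circ$ in Section \ref{S.gluing} and for gap-free graphs in Section \ref{S.gapfree}. Section \ref{S.main} proves the two theorems and gives an application to three other families of binomial ideals.

\section{Adding a piece to an algebraic set}\label{S.adding}

In Sections \ref{S.adding}--\ref{S.gapfree} the ring of coefficients may be a field or $\mathbb Z$, unless otherwise stated. An equality of radicals over $\mathbb Z$ persists over every field. A \emph{form} is a homogeneous element of positive degree, or zero. We write $\arah(I)$ for the least number of forms generating $I$ up to radical. A list of forms can always be lengthened by zeros.

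Zero sets are taken in the spectrum, and elements are evaluated at a point in its residue field. For a list $p=(p_1,\dots,p_h)$ we abbreviate $V(p_1,\dots,p_h)$ to $V(p)$.

The determinant in the next proof is borrowed from \cite[proof of Theorem 1]{BT10}, where $\sigma$ is a new variable and the $p_i$ are variables. We need to allow arbitrary forms, with a hypothesis only on the boundary of $Y$.

\begin{lemma}\label{L.adding}
Let $A$ be a quotient of a polynomial ring by a homogeneous ideal. Let $\sigma,t\in A$ be forms and let $p,q$ be lists of $h\ge0$ forms each. Put $Y=V(p)\setminus V(\sigma)$ and assume that
\[
\overline Y\cap V(\sigma)\subseteq V(q).
\]
Then $V(\sigma,q)\cup\big(Y\cap V(t)\big)$ is the zero set of $h+1$ forms of $A$.
\end{lemma}

\begin{proof}
After taking powers, we may assume that all the given forms have the same degree $D$. The homogeneous ideal $I=(p):\sigma^\infty$ satisfies $V(I)=\overline Y$. By hypothesis, each $q_i$ lies in the radical of $I^2+(\sigma)$. So there are $N\ge2$ and forms $Q_i\in I^2$ of degree $ND$ such that
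\[
Q_i\equiv q_i^N \pmod\sigma.
\]
For large $e$, all the products $\sigma^eQ_i$ lie in $(p)^2$. Put $m=e+N-1$. Then $\sigma^eQ_i=\sum_j a_{ij}p_j$, for some $a_{ij}\in(p)$ homogeneous of degree $mD$. Let $M=(a_{ij})+\sigma^m\,\mathrm{Id}$ and $\delta=\det M$, and define the forms
\[
f_i=Q_i+\sigma^{N-1}p_i\quad(1\le i\le h),\qquad g=\sigma\,(t\delta+\sigma^{hm+1}-\sigma\delta).
\]
As column vectors, $\sigma^ef=Mp$. Moreover $\delta\equiv\sigma^{hm}$ modulo $(p)$. We evaluate $f$ and $g$ at a point, distinguishing three cases.
\begin{itemize}
\item If $\sigma=0$, then $g=0$ and $f_i=q_i^N$.
\item If $\sigma\ne0$ and $p=0$, the point lies in $Y\subseteq V(I)$. Then $f=0$ and $g=\sigma^{hm+1}t$.
\item If $\sigma\neq0$, $p\ne0$ and $f=0$, then $Mp=0$. Hence $\delta=0$ and $g=\sigma^{hm+2}\ne0$.
\end{itemize}
Therefore $V(f,g)=V(\sigma,q)\cup(Y\cap V(t))$.
\end{proof}

We will need the theorem of Barile and Macchia \cite{BM16} on Cohen-Macaulay bipartite graphs, with homogeneous equations over $\mathbb Z$. In this form it follows quickly from Lemma \ref{L.adding}.

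\begin{lemma}\label{L.poset}
Let $(P,\preceq)$ be a finite poset and let $I_P=(\xi_c\eta_{c'} : c\preceq c')\subset\mathbb Z[\xi_c,\eta_c : c\in P]$. Then $\arah(I_P)\le|P|$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Let $c$ be a minimal element and $P'=\{c'\in P : c'\not\succeq c\}$. Let $q$ be a list of $|P|-1$ forms generating $I_{P\setminus\{c\}}$ up to radical. Let $p$ consist of the variables $\eta_{c'}$ with $c'\succ c$ and of $|P'|$ forms generating $I_{P'}$ up to radical. This list also has length $|P|-1$.

Since $P'$ is closed downwards, every generator of $I_{P\setminus\{c\}}$ lies in $I_{P'}$ or is divisible by some $\eta_{c'}$ with $c'\succ c$. Thus $V(p)\subseteq V(q)$, and
\[
V(I_P)=V(\xi_c,q)\cup\big(V(p,\eta_c)\setminus V(\xi_c)\big).
\]
Now apply Lemma \ref{L.adding} with $\sigma=\xi_c$ and $t=\eta_c$.
\end{proof}

\section{Antidiagonal sums and their cells}\label{S.cells}

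We write $[u,v]=x_uy_v-x_vy_u$ and $X_G=V(J_G)$. When working at a point, we identify a vertex $v$ with the value of the vector $(x_v,y_v)$. The \emph{minor} of an edge $uv$ is $\pm[u,v]$.

Fix a sequence $z_1,z_2,\dots$ whose terms are distinct vertices of $G$ or the zero vector. For $k\ge3$ and for $1\le i<l$, define
\[
s_k=\sum_{j<j',\ j+j'=k}[z_j,z_{j'}],
\qquad
C_{i,l}=\left\{\begin{array}{l}z_j=0 \text{ for } j<i,\\ {[z_i,z_j]}=0\text{ for } i<j<l,\\ {[z_i,z_l]}\ne0\end{array}\right\}\subset\Spec R.
\]
The sums $s_k$ are the classical equations for the $2$-minors of a matrix with two rows \cite{BS90}. We call the sets $C_{i,l}$ \emph{cells}. They are the preimages of the Schubert cells of a Grassmannian of planes.

\begin{lemma}\label{L.cells}
The following properties hold.
\begin{itemize}
\item[\rm a)] On $C_{i,l}$, every minor $[z_j,z_{j'}]$ with $j<j'$, $j+j'\le i+l$ and $(j,j')\ne(i,l)$ vanishes. In particular, $s_{i+l}=[z_i,z_l]$ on $C_{i,l}$.
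\item[\rm b)] The set $V(s_3,\dots,s_{k-1})\setminus V(s_k)$ is the disjoint union of the cells $C_{i,l}$ with $i+l=k$.
\item[\rm c)] On $V(s_3,\dots,s_k)$, every minor $[z_j,z_{j'}]$ with $j+j'\le k$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
In a), either $j<i$ and $z_j=0$, or $i\le j<j'<l$ and both vectors are multiples of $z_i$.

A point at which some $[z_j,z_{j'}]$ is non-zero lies in exactly one cell $C_{i,l}$: here $z_i$ is the first non-zero vector and $z_l$ is the first vector which is not a multiple of $z_i$. By a), the first of the sums $s_3,s_4,\dots$ which does not vanish at that point is $s_{i+l}$. This gives b) and c).
\end{proof}

To apply Lemma \ref{L.adding} we need a set $Y$ which is slightly larger than the piece to be added, but whose boundary stays inside $X_G$. We obtain it by merging two of the equations of $J_G$ into one.

\begin{definition}
Let $\pi=(a,u,b,w)$ be a path in $G$, with edges $au$, $ub$, $bw$. We denote by $X_\pi$ the zero set of $[u,a]+[b,w]$ and of the minors of all edges other than $au$ and $bw$.
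\end{definition}

\begin{lemma}\label{L.path}
We have $X_\pi\cap V([u,a])=X_G$ and $X_\pi\cap V([u,w])\subseteq X_G$.
\end{lemma}

\begin{proof}
The equality is clear. Consider a point of $X_\pi$ with $[u,w]=0$. If $u=0$, then $[u,a]=0$. If $u\neq0$, then $b$ and $w$ are multiples of $u$, so $[b,w]=0$. In both cases the two summands of $[u,a]+[b,w]$ vanish.
\end{proof}

When $uw$ is an edge, the lemma says that $X_\pi=X_G$; this case is used in \cite{K22}. In the next result $uw$ is never an edge.

\begin{proposition}\label{P.criterion}
Let $U\subseteq V(G)$ and $\mathfrak u=(x_v,y_v : v\in U)$. Let $d\ge3$ and $r\ge d-2$, and let $\sigma_3,\dots,\sigma_d$ be forms with $\sigma_k-s_k\in\mathfrak u\cap J_G$. Assume the following.
\begin{itemize}
\item[\rm (i)] The set $X_G\cap V(\sigma_3,\dots,\sigma_d)$ is the zero set of $\sigma_3,\dots,\sigma_d$ and $r+2-d$ further forms.
\item[\rm (ii)] For each cell $C_{i,l}$ which meets $X_G$ and has $i+l\le d$, there are a path $\pi=(a,z_i,b,z_l)$ in $G$ and a non-empty list $p^{il}$ of $r+2-(i+l)-2|U|$ forms such that
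\[
X_\pi\cap C_{i,l}=V(\mathfrak u,p^{il})\cap C_{i,l}.
\]
\end{itemize}
Then $\arah(J_G)\le r$.
\end{proposition}

\begin{proof}
Put $X_k=X_G\cap V(\sigma_3,\dots,\sigma_k)$ for $2\le k\le d$, so that $X_2=X_G$. We prove by descending induction on $k$ that
\begin{equation}\label{Eq.induction}
X_k=V(\sigma_3,\dots,\sigma_k,q)\quad\text{for some list $q$ of $r+2-k$ forms.}
\end{equation}
The case $k=d$ is (i), and the case $k=2$ is the assertion.

Assume \eqref{Eq.induction} for some $k\ge3$, and put $h=r+2-k$. If $X_{k-1}=X_k$, it suffices to append $\sigma_k$ to $q$. Otherwise, note that $\sigma_j=s_j$ both on $X_G$ and on $V(\mathfrak u)$. Let $T$ be the set of pairs $(i,l)$ with $i+l=k$ for which $C_{i,l}$ meets $X_G$. By Lemma \ref{L.cells} b),
\[
X_{k-1}\setminus X_k=\bigcup_{(i,l)\in T}X_G\cap C_{i,l}.
\]
In particular $T\ne\emptyset$, so $h-2|U|\ge1$. For $(i,l)\in T$, let $\pi_{il}$ be the path given by (ii) and let $a_{il}$ be its first vertex. For the other pairs with $i<l$ and $i+l=k$, let $p^{il}$ consist of $h-2|U|$ copies of $[z_i,z_l]$. After taking powers, the entries of all the lists $p^{il}$ have the same degree.

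Let $p$ be the list of length $h$ formed by the $2|U|$ variables generating $\mathfrak u$ and by the entries of
\[
\sum_{i<l,\ i+l=k}[z_i,z_l]\,p^{il},\qquad\text{and let}\qquad t=\sum_{(i,l)\in T}[z_i,z_l]\,[z_i,a_{il}].
\]
By Lemma \ref{L.cells} a), on a cell $C_{i,l}$ with $i+l=k$ only the summands indexed by $(i,l)$ can be non-zero. Together with Lemma \ref{L.cells} b) and (ii), this gives
\[
Y:=V(\sigma_3,\dots,\sigma_{k-1},p)\setminus V(\sigma_k)=\bigcup_{(i,l)\in T}X_{\pi_{il}}\cap C_{i,l}.
\]
The first part of Lemma \ref{L.path} now shows that $Y\cap V(t)=X_{k-1}\setminus X_k$.

The set $X_{\pi_{il}}\cap C_{i,l}$ lies in $V(\mathfrak u)$, so $\sigma_k=s_k=[z_i,z_l]$ on it. Hence its closure is contained in $X_{\pi_{il}}\cap V(\sigma_k-[z_i,z_l])$. By the second part of Lemma \ref{L.path}, this closure meets $V(\sigma_k)$ inside $X_G$. Therefore
\[
\overline Y\cap V(\sigma_k)\subseteq X_k\subseteq V(q).
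\]
We apply Lemma \ref{L.adding} in the ring $R/(\sigma_3,\dots,\sigma_{k-1})$, with $\sigma=\sigma_k$. It shows that $X_{k-1}=X_k\cup(Y\cap V(t))$ is defined there by $h+1$ forms. Lifting them to $R$ gives \eqref{Eq.induction} for $k-1$.
\end{proof}

\section{Gluing half graphs}\label{S.gluing}

We now bound the growth of the arithmetical rank when a half graph is attached to an arbitrary graph by the operation $\circ$.

\begin{definition}\label{D.Hm}
Let $H$ be a graph with a leaf $f$, let $v$ be the neighbour of $f$, and let $m\ge1$. The graph $H^{(m)}$ is obtained from $H-f$ by adding vertices $z_1,\dots,z_{2m}$ and the \emph{new edges}
\[
vz_i\quad(1\le i\le m),\qquad z_iz_l\quad(1\le i\le m<l,\ \ i+l\le2m+1).
\]
\end{definition}

The new edges form a copy of $F_{m+1}-c_{m+1}$, through $v=b_1$, $z_i=c_i$ for $1\le i\le m$, and $z_{m+j-1}=b_j$ for $2\le j\le m+1$. Thus $H^{(m)}=F_{m+1}\circ H$. The vertex $z_{2m}$ is a leaf, with neighbour $z_1$.

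\begin{theorem}\label{T.gluing}
For every $H$ and $m$ as above,
\[
\arah(J_{H^{(m)}})\le 2m-1+\max\{\arah(J_H),\ \arah(J_{H-v-f})+2\}.
\]
\end{theorem}

\begin{proof}
Put $G=H^{(m)}$ and call the maximum $\rho$. We apply Proposition \ref{P.criterion} to the sequence $z_1,\dots,z_{2m},0,0,\dots$, with
\[
U=\{v\},\qquad d=2m+1,\qquad r=2m-1+\rho,\qquad
\sigma_k=\begin{cases}s_k+[z_{k/2},v]&\text{if $k$ is even,}\\ s_k&\text{if $k$ is odd.}\end{cases}
\]
For even $k\le d$ the pair $vz_{k/2}$ is an edge, so $\sigma_k-s_k\in\mathfrak u\cap J_G$.

\smallskip
\emph{Condition} (i). Here $r+2-d=\rho$. Take $\rho$ forms generating $J_H$ up to radical and substitute $(x_{z_1},y_{z_1})$ for $(x_f,y_f)$. The resulting list $\psi$ satisfies
\[
V(\psi)=V(J_{H-f},[z_1,v])\supseteq X_G.
\]
It remains to show that the minors of the new edges vanish at every point of $V(\sigma_3,\dots,\sigma_d,\psi)$.

Each new edge contains one of $z_1,\dots,z_m$, so we may assume that there is a first index $i\le m$ with $z_i\ne0$. Then $[z_i,v]=0$. For $i=1$ this is imposed by $\psi$. For $i\ge2$, every term of $s_{2i}$ involves some $z_j$ with $j<i$, so $[z_i,v]=\sigma_{2i}=0$.

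Suppose that the point lies in a cell $C_{i,l}$ with $k=i+l\le d$. If $k$ is even, then $i<k/2<l$, so $z_{k/2}$ and $v$ are multiples of $z_i$. Thus $\sigma_k=s_k\ne0$ for either parity of $k$, a contradiction. It follows that $v,z_i,\dots,z_{2m+1-i}$ are all multiples of $z_i$. A new edge has both ends in this list, unless it contains some $z_j$ with $j<i$. In either case its minor vanishes.

\smallskip
\emph{Condition} (ii). Let $C_{i,l}$ meet $X_G$, with $i+l\le2m+1$. Then $i\le m$ and $z_iz_l$ is not an edge, so $l\le m$. Consider the path
\[
\pi=(z_{2m+1-i},\ z_i,\ z_{2m+1-l},\ z_l).
\]
We claim that $X_\pi\cap C_{i,l}$ is defined inside $C_{i,l}$ by the following conditions:
\begin{enumerate}
\item $v=0$;
\item $z_j=0$ for $m<j<2m+1-l$;
\item $[z_i,z_j]=0$ for $2m+1-l\le j<2m+1-i$;
\item $[z_i,z_{2m+1-i}]+[z_{2m+1-l},z_l]=0$;
\item $J_{H-v-f}$ vanishes.
\end{enumerate}
The vertices in (1) and (2) are adjacent to both $z_i$ and $z_l$, which are linearly independent. So these two conditions are necessary. The others are among the equations of $X_\pi$.

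Conversely, assume (1)--(5). The minors of the edges at $v$ and of the edges of $H-v-f$ vanish. Consider an edge $z_jz_{j'}$ with $j\le m<j'$. Its minor vanishes if $j<i$ or $j'<2m+1-l$. Otherwise $i\le j\le l$ and $2m+1-l\le j'\le2m+1-i$. If $j=l$ or $j'=2m+1-i$, the inequality $j+j'\le 2m+1$ shows that the edge is one of the two end edges of $\pi$. In all other cases $z_j$ and $z_{j'}$ are multiples of $z_i$. This proves the claim.

Condition (1) defines $V(\mathfrak u)$. Conditions (2)--(5) can be imposed by
\[
2(m-l)+(l-i)+1+(\rho-2)=r+2-(i+l)-2|U|
\]
forms, and this list is non-empty. Hence Proposition \ref{P.criterion} applies.
\end{proof}

\begin{corollary}\label{C.chain}
Let $G$ be a graph with $n$ vertices which is either $F_m$, with $m\ge1$, or $F_{m_1}\circ\cdots\circ F_{m_k}$, with all $m_j\ge3$. Then $\arah(J_G)\le n-1$.
\end{corollary}

\begin{proof}
The case of $F_1$ is trivial. Let $P_3$ be the path with three vertices. Define
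\[
B(e)=P_3^{(e)},\qquad B(e_1,\dots,e_k)=B(e_2,\dots,e_k)^{(e_1)},
\]
where each operation after the first is performed at the leaf created by the previous one. Then $B(e)=F_{e+1}$ and $B(e_1,\dots,e_k)=F_{e_1+1}\circ\cdots\circ F_{e_k+1}$. We prove the bound for all $G=B(e_1,\dots,e_k)$ with $e_1\ge1$ and $e_2,\dots,e_k\ge2$, by induction on $n$.

Write $G=H^{(e_1)}$, and let $n'$ be the number of vertices of $H$. If $k=1$, then $H=P_3$ and $H-v-f$ is a single vertex. If $k\ge2$, then $H=B(e_2,\dots,e_k)$, and $v,f$ are the vertices $z_1,z_{2e_2}$ of the last operation producing $H$. Deleting them and shifting the indices by one shows that
\[
H-v-f\cong B(e_2-1,e_3,\dots,e_k).
\]
In both cases, using induction when $k\geq 2$, we get $\arah(J_H)\le n'-1$ and $\arah(J_{H-v-f})\le n'-3$. By Theorem \ref{T.gluing}, $\arah(J_G)\le 2e_1-1+n'-1=n-1$.
\end{proof}

\begin{figure}[ht!]
\begin{tikzpicture}[line width=.7pt,dot/.style={circle,fill=black,inner sep=1.3pt}]
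\draw (0,1.2)--(6,1.2);
\draw (1.5,1.2)--(1.5,0)--(2.5,0)--(3,1.2)--(3.5,0)--(4.5,0)--(4.5,1.2);
\node[dot,label=above:$z_4$] at (0,1.2) {};
\node[dot,label=above:$z_1$] at (1.5,1.2) {};
\node[dot,label=above:$v$] at (3,1.2) {};
\node[dot,label=above:$z_1'$] at (4.5,1.2) {};
\node[dot,label=above:$z_4'$] at (6,1.2) {};
\node[dot,label=below:$z_3$] at (1.5,0) {};
\node[dot,label=below:$z_2$] at (2.5,0) {};
\node[dot,label=below:$z_2'$] at (3.5,0) {};
\node[dot,label=below:$z_3'$] at (4.5,0) {};
\end{tikzpicture}
\caption{Two copies of $F_3$ glued by the operation $\circ$}\label{F.example}
\end{figure}

\begin{example}\label{E.quadrics}
The graph $G=F_3\circ F_3$ of Figure \ref{F.example} has nine vertices and ten edges. By Corollary \ref{C.chain}, eight forms generate $J_G$ up to radical. We show that eight quadrics cannot do so, over any field $K$. We may assume $K$ algebraically closed.

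Since $J_G$ is radical, such quadrics would be linear combinations of the ten minors
\[
\alpha=[z_1,z_4],\quad\beta=[z_1,z_3],\quad\gamma=[z_3,z_2],\quad\varphi=[v,z_1],\quad\chi=[v,z_2]
\]
and their primed counterparts. So there would be a $2$-dimensional subspace $\Pi\subset K^{10}$ none of whose non-zero vectors is attained as the list of values of these minors.

Take $v=(1,0)$. Then every $(\alpha,\beta,\gamma,\varphi,\chi)$ with $(\varphi,\chi)\ne0$ is attained, because $z_1$ and $z_2$ can be chosen linearly independent. So is every $(0,\beta,\gamma,0,0)$: take $z_1=\beta v$, $z_2=-\gamma v$, $z_3=(0,1)$ and $z_4=0$. The same holds for the primed half. Taking $v=0$ instead, every vector with $\varphi=\chi=\varphi'=\chi'=0$ is attained.

By the first observation, $\Pi$ is contained in $\{\varphi=\chi=0\}\cup\{\varphi'=\chi'=0\}$, say in the first subspace. It contains a non-zero vector with $\alpha=0$. This vector is attained with $v=(1,0)$ if $(\varphi',\chi')\ne0$, and with $v=0$ otherwise, a contradiction.
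\end{example}

\section{Gap-free graphs}\label{S.gapfree}

A set $S\subset V(G)$ is a \emph{cut set} if each of its vertices has neighbours in at least two components of $G-S$. A connected graph is \emph{accessible} if $G-S$ has exactly $|S|+1$ components for every cut set $S$, and every non-empty cut set contains a vertex whose deletion leaves a cut set. By \cite[Theorem 3.5]{BMS22}, $G$ is accessible if $J_G$ is Cohen-Macaulay. The converse is proved in \cite[Theorem 2.3]{BMS26}.

We write $N(c)$ for the set of neighbours of $c$. We first describe the structure of accessible gap-free graphs. General results on passing accessibility to subgraphs can be found in \cite{BMS22,BMS26}; in our case there is a direct argument.

\begin{lemma}\label{L.structure}
Let $G$ be a connected, gap-free, accessible graph which is not complete. Then $G$ has a leaf $a$, with neighbour $u$, satisfying the following properties, where $W$ is the set of vertices different from $u$ and not adjacent to $u$.
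\begin{itemize}
\item[\rm a)] The set $W$ is independent, and it is partially ordered by letting $c'\preceq c$ when $N(c')\subseteq N(c)$. There is an injective map $\mu\colon W\to N(u)\setminus\{a\}$ such that
\[
N(c)=\{\mu(c') : c'\preceq c\}\quad\text{for every } c\in W.
\]
\item[\rm b)] The graph $G'=G-u-a$ is non-empty, connected, gap-free and accessible.
\end{itemize}
\end{lemma}

\begin{proof}
A minimal set separating two non-adjacent vertices is a non-empty cut set. By accessibility, there is a cut set $\{u\}$, and $G-u$ has two components. Since $G$ is gap-free, one of them is a single vertex $a$. The other is $G'$.

a) An edge inside $W$ would form a gap with $ua$. So $W$ is independent, and $\emptyset\ne N(c)\subseteq N(u)\setminus\{a\}$ for $c\in W$. For a set $S$ not containing $u$, put $W_S=\{c\in W : N(c)\subseteq S\}$. The components of $G-S$ which do not contain $u$ are the single vertices of $W_S$. Hence
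\begin{equation}\label{Eq.cutsets}
S\text{ is a cut set}\iff S=\bigcup_{c\in W_S}N(c),\qquad\text{and in this case } |W_S|=|S|.
\end{equation}
For $c\in W$, the set $S=N(c)$ is a non-empty cut set. Choose $\mu(c)\in S$ such that $S'=S\setminus\{\mu(c)\}$ is a cut set. Then $W_{S'}\subseteq W_S\setminus\{c\}$, and equality holds by \eqref{Eq.cutsets}. In particular, no other vertex of $W$ has the same neighbours as $c$, so $\preceq$ is a partial order. Moreover, \eqref{Eq.cutsets} applied to $S'$ gives
\[
N(c)=\{\mu(c)\}\cup\bigcup_{c'\prec c}N(c'),
\]
and the formula for $N(c)$ follows by induction. Finally, $S=\mu(W)$ is a cut set with $W_S=W$. Thus $|\mu(W)|=|W|$ and $\mu$ is injective.

b) Let $S\subseteq V(G')$. The components of $G-(S\cup\{u\})$ are $\{a\}$ and those of $G'-S$. So $S\cup\{u\}$ is a cut set of $G$ if and only if $S$ is a cut set of $G'$ and $u$ has a neighbour in $G'-S$.

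The last requirement is automatic. Indeed, suppose that a cut set $S$ of $G'$ contains the non-empty set $N(u)\setminus\{a\}$. Then $G'-S$ lies in $W$, so every vertex of $S$ has at least two neighbours in $W$. But if $c$ is maximal in $W$, then a) shows that $c$ is the only neighbour of $\mu(c)\in S$ in $W$.

Thus the cut sets of $G'$ are the sets $S$ such that $S\cup\{u\}$ is a cut set of $G$. For each of them, $G'-S$ has $|S|+1$ components.

Let $S$ be a non-empty cut set of $G'$. Some vertex can be deleted from $S\cup\{u\}$ so as to leave a cut set of $G$. If this vertex is in $S$, deleting it from $S$ leaves a cut set of $G'$. Otherwise $S$ is a cut set of $G$, and so is $T=S\setminus\{s\}$ for some $s\in S$. By \eqref{Eq.cutsets}, each $t\in T$ has a neighbour $c\in W_T$, and $\{c\}$ is a component of $G'-T$. Since $t$ has at least two neighbours in $G'-S$, it also has a neighbour in another component of $G'-T$. So $T$ is a cut set of $G'$.
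\end{proof}

Let $G$ be connected, gap-free and accessible, with $n\ge2$ vertices. Applying Lemma \ref{L.structure} repeatedly, we obtain graphs $G_1=G$ and $G_{i+1}=G_i-u_i-a_i$, for $1\le i\le m$, until $G_{m+1}$ is a complete graph. Call its vertex set $D$, and put $s=|D|\ge1$, so that $n=2m+s$. We write $N_i$, $W_i$, $\preceq_i$ and $\mu_i$ for the objects attached to $G_i$. Observe that
\begin{equation}\label{Eq.leaves}
u_j\in N(a_j)\subseteq\{u_1,\dots,u_j\}.
\end{equation}
We list the vertices of $G$ in the order
\begin{equation}\label{Eq.order}
u_1,\dots,u_m,\quad\text{the vertices of } D,\quad a_m,\dots,a_1.
\end{equation}

\begin{lemma}\label{L.order}
The following properties hold.
\begin{itemize}
\item[\rm a)] The choices can be made so that, for every $i$, if $c'\prec_i c$, then $c'$ comes after $c$ in \eqref{Eq.order}.
\item[\rm b)] If $s\ge3$, then $\{u_1,\dots,u_m\}\cup D$ is a clique.
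\end{itemize}
\end{lemma}

\begin{proof}
a) Let $c',c\in W_i$, with $c'$ before $c$. We must find a vertex of $N_i(c')\setminus N_i(c)$, and we use \eqref{Eq.leaves} throughout.

If $c'=u_j$, take $a_j$. Otherwise $c=a_j$ for some $j$, because the independent set $W_i$ contains at most one vertex of $D$. If $c'=a_{j'}$, then $j'>j$ and we take $u_{j'}$. If $c'\in D$ and $s\ge2$, take another vertex of $D$. If $D=\{c'\}$ and $j<m$, take $u_m$.

There remains the case $D=\{c'\}$ and $c=a_m$. Here $G_m$ is a path with three vertices, and either end may be called $a_m$. The neighbours of both ends lie in $\{u_1,\dots,u_m\}$. If some $u_j$ is adjacent to exactly one end, let $j_0$ be the largest such index, and name the ends so that $u_{j_0}$ is adjacent to $c'$. If there is none, put $j_0=0$. For $i\le j_0$ we take $u_{j_0}$. For $i>j_0$ the two ends have the same neighbours in $G_i$, so they cannot both lie in $W_i$, by Lemma \ref{L.structure} a).

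b) Suppose that $C=\{u_{i+1},\dots,u_m\}\cup D$ is a clique and that some $c\in C$ lies in $W_i$. Then $C\setminus\{c\}\subseteq N_i(c)\subseteq\mu_i(W_i)$, so $|W_i|\ge m-i+s-1$. On the other hand, $W_i$ is independent, so it is contained in $\{c,a_{i+1},\dots,a_m\}$. Hence $s\le2$. Thus, if $s\ge3$, the vertex $u_i$ is adjacent to all of $C$. The assertion follows by descending induction on $i$.
\end{proof}

\begin{theorem}\label{T.upper}
If $G$ is a connected, gap-free, accessible graph with $n\ge2$ vertices, then
\[
\arah(J_G)\le\max\{n-1,\,2\omega(G)-3\}.
\]
\end{theorem}

\begin{proof}
Keep the notation above, with choices as in Lemma \ref{L.order} a). Put
\[
r=\max\{n-1,\,2(m+s)-3\}.
\]
If $s\le2$, then $r=n-1$. If $s\ge3$, then $m+s\le\omega(G)$ by Lemma \ref{L.order} b). So it suffices to show that $\arah(J_G)\le r$.

Let $z_1,\dots,z_{r+1}$ be the list \eqref{Eq.order} with $r+1-n$ zero vectors inserted right after $D$, and let the later terms be zero. Thus $z_i=u_i$ and $z_{r+2-i}=a_i$ for $i\le m$. The vertices of $G_i$ are those occurring among $z_i,\dots,z_{r+2-i}$. We apply Proposition \ref{P.criterion} with $U=\emptyset$, $d=r+2$ and $\sigma_k=s_k$.

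\smallskip
\emph{Condition} (i). Let $z_iz_l$ be an edge, with $i<l$. If $i\le m$, then $z_l$ is a vertex of $G_i$ by \eqref{Eq.leaves}, so $i+l\le r+2$. Otherwise both ends lie in $D$, and $i+l\le2(m+s)-1\le r+2$. By Lemma \ref{L.cells} c), $V(s_3,\dots,s_{r+2})\subseteq X_G$. So no further forms are needed.

\smallskip
\emph{Condition} (ii). Let $C_{i,l}$ meet $X_G$, with $i+l\le r+2$. Then $z_i$ and $z_l$ are non-adjacent vertices. If $i>m$, both would lie in $D$. So $i\le m$ and $z_l\in W_i$. We drop the subscript $i$ from $N_i,W_i,\preceq_i,\mu_i$, and put
\[
u=u_i,\qquad a=a_i,\qquad w=z_l,\qquad\pi=(a,u,\mu(w),w).
\]
Call a vertex of $G_i$ \emph{late} if it comes after $w$. There are at most $r+2-(i+l)$ late vertices, and $a$ is one of them.

On $C_{i,l}$ we have $u_1=\dots=u_{i-1}=0$, so the minors of the edges outside $G_i$ vanish. Moreover $[u,w]\ne0$, and the vertices of $G_i$ preceding $w$ are multiples of $u$.

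Let $W'$ consist of $w$ and the late vertices of $W$. By Lemma \ref{L.order} a), $W'$ is closed downwards in $W$, and $w$ is maximal in $W'$. Put $P=\{c\in W' : c\not\preceq w\}$. Consider the following forms:
\begin{enumerate}
\item $[u,c]$, for the late vertices $c\in N(u)\setminus\{a\}$;
\item $[u,a]+[\mu(w),w]$;
\item $[\mu(c),w]$, for $c\prec w$;
\item $|P|$ forms generating, up to radical, the ideal $\big([\mu(c),w]\,[u,c'] : c\preceq c'\text{ in } P\big)$.
\end{enumerate}
The forms in (4) are obtained from Lemma \ref{L.poset}, by substituting $[\mu(c),w]$ for $\xi_c$ and $[u,c]$ for $\eta_c$. Altogether there is exactly one form for each late vertex. We claim that these forms define $X_\pi\cap C_{i,l}$ inside $C_{i,l}$.

On $C_{i,l}$, the forms (1) vanish if and only if all vertices of $N(u)\setminus\{a\}$ are multiples of $u$. This is equivalent to the vanishing of the minors of all edges of $G_i-a-W$. Assume that it holds. By Lemma \ref{L.structure} a), the remaining edges of $G_i$ are $ua$ and the edges $\mu(c)c'$ with $c\preceq c'$ in $W$. Since $\mu(c)$ is a multiple of $u$,
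\[
[\mu(c),c']\,[u,w]=[\mu(c),w]\,[u,c'].
\]
So the minor of $\mu(c)c'$ vanishes if and only if the product on the right does. We examine the possible pairs $c\preceq c'$.
\begin{itemize}
\item If $c'\notin W'$, then $[u,c']=0$ and there is no condition.
\item If $c'=w$, then either $c=w$, which gives an end edge of $\pi$, or $c\prec w$, which gives (3).
\item If $c'\in W'\setminus\{w\}$, then $c\in W'\setminus\{w\}$. If $c\prec w$, the condition follows from (3). Otherwise $c,c'\in P$, and these pairs give (4).
\end{itemize}
The only other equation of $X_\pi$ is (2), so the claim holds. Lengthening the list by zeros, we obtain condition (ii).
\end{proof}

\section{The main theorems}\label{S.main}

We return to an arbitrary field $K$. If $G$ is connected and has $n\geq2$ vertices, then
\begin{equation}\label{Eq.lower}
\ara(J_G)\ge\max\{n-1,\,2\omega(G)-3\}.
\end{equation}
Indeed, $J_{K_n}$ is a minimal prime of $J_G$ of height $n-1$ \cite[Section 3]{HHHKR10}, so the first bound follows from Krull's height theorem. For the second, set to zero the variables of the vertices outside a largest clique. This maps $J_G$ onto $J_{K_{\omega(G)}}$, whose arithmetical rank is $2\omega(G)-3$ by \cite[Theorem 2]{BS90}. The same minimal prime shows that $\hgt(J_G)=n-1$ whenever $J_G$ is Cohen-Macaulay.

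\begin{theorem}\label{T.bipartite}
For a connected bipartite graph $G$ with at least two vertices, the following are equivalent:
\begin{itemize}
\item[\rm a)] $J_G$ is a set-theoretic complete intersection;
\item[\rm b)] $\cd(J_G)=\hgt(J_G)$;
\item[\rm c)] $J_G$ is Cohen-Macaulay;
\item[\rm d)] $\mathcal D(J_G)$ is connected;
\item[\rm e)] $J_G$ is generated up to radical by $\hgt(J_G)$ homogeneous polynomials with integer coefficients.
\end{itemize}
\end{theorem}

\begin{proof}
The implication e) $\Rightarrow$ a) is trivial, and a) $\Rightarrow$ b) $\Rightarrow$ c) follow from \eqref{Eq.chain}.

By \cite[Theorem 6.1]{BMS18}, c) and d) are equivalent, and they hold if and only if
\[
G=A_1\ast\cdots\ast A_k,
\]
where each $A_i$ is a graph $F_m$ with $m\ge1$, or a graph $F_{m_1}\circ\cdots\circ F_{m_t}$ with all $m_j\ge3$. Assume this, and let $n_i$ be the number of vertices of $A_i$. Then $J_G=J_{A_1}+\dots+J_{A_k}$. By Corollary \ref{C.chain}, applied over $\mathbb Z$, this ideal is generated up to radical by
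\[
\sum_{i=1}^k(n_i-1)=n-1=\hgt(J_G)
\]
forms with integer coefficients. This is e).
\end{proof}

\begin{theorem}\label{T.gapfree}
Let $G$ be a connected gap-free graph with $n\ge2$ vertices. If $J_G$ is Cohen-Macaulay, then
\[
\ara(J_G)=\max\{n-1,\,2\omega(G)-3\},
\]
and this value is attained by homogeneous polynomials with integer coefficients. Consequently, $J_G$ is a set-theoretic complete intersection if and only if it is Cohen-Macaulay and $2\omega(G)\le n+2$.
\end{theorem}

\begin{proof}
If $J_G$ is Cohen-Macaulay, then $G$ is accessible by \cite[Theorem 3.5]{BMS22}. The formula follows from \eqref{Eq.lower} and Theorem \ref{T.upper}, applied over $\mathbb Z$. For the last assertion, a set-theoretic complete intersection is Cohen-Macaulay by \eqref{Eq.chain}, and in the Cohen-Macaulay case $\hgt(J_G)=n-1$.
\end{proof}

\begin{example}
Let $P$ be a non-empty finite poset and let $s\ge1$. Take a complete graph on vertices $u_c$, for $c\in P$, and $s$ further vertices. For each $c\in P$, add a vertex $a_c$ adjacent to those $u_{c'}$ with $c'\preceq c$. The resulting graph $G$ is split, hence gap-free.

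Its cut sets are the sets $\{u_c : c\in I\}$ with $I\subseteq P$ closed downwards, and deleting such a set leaves $|I|+1$ components. So $G$ is accessible, and $J_G$ is Cohen-Macaulay by \cite[Theorem 2.3]{BMS26}. Here $n=2|P|+s$ and $\omega(G)=|P|+s$. Theorem \ref{T.gapfree} gives
\[
\ara(J_G)-\hgt(J_G)=\max\{0,s-2\}.
\]
\end{example}

Theorem \ref{T.bipartite} also settles the question for three other ideals attached to a bipartite graph. They are the Lov\'asz-Saks-Schrijver ideal and the permanental edge ideal \cite{HMMW15}, and the parity binomial edge ideal \cite{KSW16}. They are generated, respectively, by the polynomials
\[
x_ux_v+y_uy_v,\qquad x_uy_v+x_vy_u,\qquad x_ux_v-y_uy_v,\qquad\text{for } uv\in E(G).
\]

\begin{corollary}
Let $G$ be a connected bipartite graph with at least two vertices, and let $I$ be one of these three ideals. Then $I$ is a set-theoretic complete intersection if and only if it is Cohen-Macaulay, if and only if $\mathcal D(I)$ is connected.
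\end{corollary}

\begin{proof}
A linear change of the variables of one side of the bipartition carries $J_G$ onto $I$, see \cite[Corollary 6.2]{BMS18}. So Theorem \ref{T.bipartite} applies.
\end{proof}

\begin{remark}\label{R.open}
Equality in \eqref{Eq.lower} does not hold for all Cohen-Macaulay binomial edge ideals. Let $G$ consist of two disjoint copies of $K_4$ and a ninth vertex adjacent to one vertex of each copy. Then $J_G$ is Cohen-Macaulay by \cite[Theorem 1.1]{EHH11}. In characteristic zero $\cd(J_{K_4})=5$ \cite{BS90}. Setting the variables of the ninth vertex to zero and using the K\"unneth formula, we get $\ara(J_G)\ge10$, whereas \eqref{Eq.lower} gives $8$.

A small case which we cannot decide is the graph formed by two triangles sharing a vertex. It is neither bipartite nor gap-free, and its ideal is Cohen-Macaulay of height $4$. Lemma \ref{L.path} shows that five equations suffice. We do not know whether four do.
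\end{remark}

\end{document}
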